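\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\ctb}[1]{[#1]^{\leq\omega}}
\newcommand{\CH}{\textsf{CH}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\numberwithin{equation}{section}

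\begin{document}
\title{A short solution of the Moore--Mr\'owka problem under CH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dow and Eisworth proved that the Continuum Hypothesis is consistent with the statement that countably compact sets are closed in every regular space of hereditarily countable $\pi$-character. We give a short proof. The main forcing is ordered by inclusion and is $\alpha$-proper for all countable $\alpha$, and a single density lemma supplies everything else needed to iterate it.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Dow and Eisworth~\cite{DE} that \CH{} is consistent with the following principle:

\begin{list}{$\circledast$}{\setlength{\leftmargin}{.5in}\setlength{\rightmargin}{.5in}}
\item In a regular space of hereditarily countable $\pi$-character, every countably compact subset is closed.
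\end{list}

As in \cite{DE}, the model is a cardinal-preserving extension, with no new reals, of an arbitrary model of $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. See Theorem~\ref{main}.

The principle owes its interest to the Moore--Mr\'owka problem, which asks whether a compact space of countable tightness must be sequential. Ostaszewski~\cite{Ost} and Fedorchuk~\cite{Fed} built counterexamples from $\diamondsuit$, and Balogh~\cite{Bal} showed that there are none under the Proper Forcing Axiom. Arhangel'skii~\cite{Arh} asked whether \CH{} is enough for a counterexample. The theorem of Dow and Eisworth shows that it is not.

We recall the definitions. All spaces are Hausdorff and all neighborhoods are open.

\begin{definition}
Let $x$ be a point of a space $X$.
\begin{enumerate}
\item We write $t(x,X)=\aleph_0$ if every set with $x$ in its closure has a countable subset with $x$ in its closure. If this holds for all $x$, then $X$ has \emph{countable tightness}.
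\item A family of sets is a \emph{$\pi$-network at $x$} if every neighborhood of $x$ includes one of its members. It is a \emph{$\pi$-base at $x$} if, in addition, its members are non-empty and open.
\item $X$ has \emph{hereditarily countable $\pi$-character}, written $h\pi\chi(X)=\aleph_0$, if every subspace has a countable $\pi$-base at each of its points.
\item $X$ is \emph{sequential} if every non-closed set includes a sequence converging to a point outside the set.
\end{enumerate}
\end{definition}

Picking a point from each member of a $\pi$-base shows that $h\pi\chi(X)=\aleph_0$ implies countable tightness.

\begin{proposition}[\cite{DE}]
Under $\CH+\circledast$, compact spaces of countable tightness are sequential.
\end{proposition}
\begin{proof}
Such a space has hereditarily countable $\pi$-character by a theorem of \v{S}apirovskii~\cite{Sap}, so its countably compact subsets are closed. Ismail and Nyikos~\cite{IN} proved that if $2^{\aleph_0}<2^{\aleph_1}$, then a compact space with the latter property is sequential.
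\end{proof}

The proof in \cite{DE} first adds a filter of closed sets to a potential counterexample, and then applies a forcing of Eisworth~\cite{E06}. Most of the work lies in two earlier papers. The bulk of \cite{E06} shows, by separate arguments, that this forcing is totally proper, is weakly ${<}\omega_1$-proper, satisfies a technical iteration condition, and has the $\aleph_2$-p.i.c. An extension of Shelah's iteration theory due to Eisworth and Nyikos~\cite{EN} then shows that no reals are added.

We keep the first step and replace the rest. The simplifications are these.
\begin{itemize}
\item The topology is reduced to a filter of ``thick'' families of countable sets, which turns out to be idempotent for the operation of union (Lemma~\ref{idem}). A forcing condition is then a countable set together with countably many such families, and both coordinates are ordered by inclusion.
\item One density lemma (Lemma~\ref{dense}) gives total properness, the completeness condition, and the $\aleph_2$-p.i.c.
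\item The forcing is fully ${<}\omega_1$-proper. Weak properness and the theorem of \cite{EN} are therefore not needed, and Shelah's original argument for not adding reals applies.
\end{itemize}
Beyond the basic theory of proper forcing, we quote only two general facts about countable support iterations (Facts~\ref{ext} and~\ref{pic}).

Several ideas are borrowed. Sections~\ref{sec:bad} and~\ref{sec:filter} reprove results of \cite{DE}. Forcing with promises goes back to Shelah~\cite[Chapter~V]{Sh} and was applied to countably compact spaces by Eisworth and Roitman~\cite{ER}. Our forcing descends from those of \cite{E03,E06}, as does the idea of playing $\pi$-bases against countable compactness in Section~\ref{sec:thick}. The operation $\cK\mapsto\cK^*$ is modeled on the Galvin--Glazer proof of Hindman's theorem. Theorem~\ref{nnr} is not new, and its proof is included only to make the paper self-contained.

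\section{Small counterexamples}\label{sec:bad}

In a forcing extension, a space carries the topology generated by a given base from the ground model.

\begin{definition}
A \emph{bad triple} $\langle X,Y,z\rangle$ consists of a regular space $Y$ on a subset of $\omega_1$, given with a base of size at most $\aleph_1$, a non-isolated point $z\in Y$, and the subspace $X=Y\setminus\{z\}$, such that
\begin{enumerate}
\item $X$ is separable and countably compact,
\item $h\pi\chi(X)=\aleph_0$, and
\item $t(z,Y)=\aleph_0$.
\end{enumerate}
\end{definition}

Such a triple can be coded by a subset of $\omega_1$.

\begin{proposition}\label{reduce}
If \CH{} holds and there are no bad triples, then $\circledast$ holds.
\end{proposition}
\begin{proof}
Let $Z$ be regular with $h\pi\chi(Z)=\aleph_0$, let $C\subseteq Z$ be countably compact, and suppose $z\in\cl(C)\setminus C$. Take a countable $D\subseteq C$ with $z\in\cl(D)$. Choose an accumulation point in $C$ for each countably infinite subset of $C$, and close $D$ under this choice. By \CH{}, the result is a countably compact $X\subseteq C\cap\cl(D)$ of size at most $\aleph_1$. The space $Y=X\cup\{z\}$ is regular and separable, so its weight is at most $2^{\aleph_0}=\aleph_1$. Thus a copy of $\langle X,Y,z\rangle$ is bad.
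\end{proof}

\begin{lemma}\label{down}
Let $V_0\subseteq V_1$ be transitive models of {\sf ZFC} with the same $\omega$-sequences of ordinals. A triple in $V_0$ that is bad in $V_1$ is bad in $V_0$.
\end{lemma}
\begin{proof}
Regularity and the relation $x\in\cl(A)$ can be checked on the base, so they are absolute. The remaining requirements ask for witnesses that are points, countable sets of points, or countable sets of basic open sets. All of these lie in $V_0$.
\end{proof}

\section{Choosing a filter}\label{sec:filter}

Given a bad triple, let $\bR$ consist of the separable closed sets $A\subseteq X$ with $z\in\cl_Y(A)$, ordered by inclusion. This is the forcing introduced in \cite{DE}.

\begin{theorem}\label{filter}
The forcing $\bR$ is countably closed and has size at most $2^{\aleph_0}$. If $G\subseteq\bR$ is generic, then in $V[G]$ the closed subsets of $X$ that include a member of $G$ form a filter $\cF$ such that:
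\begin{enumerate}
\item $\cF$ is closed under countable intersections;
\item every member of $\cF$ includes a separable member of $\cF$;
\item every closed set not in $\cF$ is disjoint from a member of $\cF$;
\item every neighborhood of $z$ includes a member of $\cF$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bound on the size is clear. Since $t(z,Y)=\aleph_0$, every closed subset of $X$ accumulating at $z$ includes a condition. If $\langle A_n:n<\omega\rangle$ is a decreasing sequence of conditions and $U$ is a neighborhood of $z$, then $\bigcap_nA_n$ meets $\cl_Y(U)$ by countable compactness. By regularity, $\bigcap_nA_n$ accumulates at $z$. So $\bR$ is countably closed, and (1) follows. Clause (2) is immediate. Clause (4) holds by density, as $A\cap\cl_Y(U)$ includes a condition for each $A\in\bR$.

For (3), suppose $A$ forces that $\dot C$ is closed and meets every member of $\dot G$. Let $\{U_\xi:\xi<\omega_1\}$ be a neighborhood base at $z$. Choose a decreasing sequence of conditions $A_\xi\subseteq A\cap U_\xi$ and points $x_\xi\in A_\xi$, for $\xi<\omega_1$, so that $A_{\xi+1}\Vdash x_\xi\in\dot C$. Every tail of $\langle x_\xi:\xi<\omega_1\rangle$ accumulates at $z$. Hence there are countable ordinals $\eta_0<\eta_1<\cdots$ such that each set $\{x_\xi:\eta_n\leq\xi<\eta_{n+1}\}$ accumulates at $z$. Let $\delta=\sup_n\eta_n$. The conditions
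\[
B_n=\cl_X\{x_\xi:\eta_n\leq\xi<\delta\}\subseteq A_{\eta_n}
\]
decrease, so they have a lower bound $B$. As $B$ extends $A_\xi$ for all $\xi<\delta$, it forces $B\subseteq B_0\subseteq\dot C$. Thus it forces $\dot C\in\dot\cF$.
\end{proof}

\section{Thick families}\label{sec:thick}

Call $\langle X,\cF\rangle$ \emph{suitable} if $X$ is a regular countably compact space on a subset of $\omega_1$, $h\pi\chi(X)=\aleph_0$, and $\cF$ is a proper filter of closed sets satisfying (1)--(3) of Theorem~\ref{filter}. Fix a suitable pair for this section and the next. The following lemma is our only use of $\pi$-character.

\begin{lemma}\label{pi}
Let $\cA\subseteq\cF$ be countable, non-empty, and closed under finite intersections. There are $B\in\cF$ and a countable family $\cO$ of open sets, each meeting $\bigcap\cA$, such that every open set meeting $B$ includes $O\cap A$ for some $O\in\cO$ and $A\in\cA$.
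\end{lemma}
\begin{proof}
Let $C=\bigcap\cA$, and let $B\subseteq C$ be a separable member of $\cF$. At each point of a countable dense subset of $B$, take a countable $\pi$-base in the subspace $C$. For each member $U$ of one of these $\pi$-bases, use regularity to choose an open $O\subseteq X$ that meets $C$ and satisfies $\cl(O)\cap C\subseteq U$. Let $\cO$ consist of the chosen sets.

An open set $W$ meeting $B$ includes $\cl(O)\cap C$ for some $O\in\cO$. The closed sets $(\cl(O)\setminus W)\cap A$, for $A\in\cA$, then have empty intersection. By countable compactness, one of them is empty.
\end{proof}

From now on, the letters $\cK,\cL,\cR,\cS$ denote subfamilies of $\ctb X$, the family of countable subsets of $X$. A family is \emph{hereditary} if it is closed under taking subsets.

\begin{definition}\leavevmode
\begin{enumerate}
\item A hereditary family $\cK$ is \emph{thick} if there is an $A\in\cF$ such that each $x\in A$ has a neighborhood $W$ with $\ctb{W\cap A}\subseteq\cK$. We call $A$ a \emph{witness} for $\cK$.
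\item A family is \emph{rich} if it has a member in common with every thick family.
\item For hereditary $\cK$ and $s\in\ctb X$, put
\[
\cK/s=\{u\in\ctb X:s\cup u\in\cK\},\qquad \cK^*=\{s\in\ctb X:\cK/s\text{ is thick}\}.
\]
\end{enumerate}
\end{definition}

A member of $\cF$ included in a witness is again a witness. So the intersection of two thick families is thick. For $A\in\cF$ the family $\ctb A$ is thick, and therefore $\cS\cap\ctb A$ is rich whenever $\cS$ is. Note also that $\cK/s$ and $\cK^*$ are hereditary, and that $(\cK/s)/u=\cK/(s\cup u)$.

\begin{lemma}\label{rich}
Every rich family $\cS$ has a countable subfamily that is a $\pi$-network at each point of some member of $\cF$.
\end{lemma}
\begin{proof}
For $A\in\cF$, let $E(A)$ be the closed set of points at which $\cS\cap\ctb A$ is a $\pi$-network. Then $E(A)\in\cF$. For otherwise some $A'\in\cF$ is included in $A\setminus E(A)$, and $A'$ witnesses that the countable sets including no member of $\cS$ form a thick family. This is impossible, as $\cS$ is rich.

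Apply Lemma~\ref{pi} to a countable non-empty $\cA\subseteq\cF$ closed under $E$ and under finite intersections. If $O\in\cO$ and $A\in\cA$, then $O$ meets $E(A)$, so we can choose a member of $\cS$ inside $O\cap A$. The chosen sets form a $\pi$-network at each point of $B$.
\end{proof}

\begin{lemma}\label{idem}
If $\cK$ is thick, then so is $\cK^*$.
\end{lemma}
\begin{proof}
Let $A$ be a witness for $\cK$. If $\cK^*$ is not thick, then $\ctb A\setminus\cK^*$ is rich, so it has a countable subfamily $\cC$ that is a $\pi$-network at each point of some $B\in\cF$. For $s\in\cC$, let $O_s$ be the union of all open $W\supseteq s$ with $\ctb{W\cap A}\subseteq\cK$. These countably many open sets cover $A\cap B$, so their complements cannot all belong to $\cF$. Hence there are $s\in\cC$ and $A'\in\cF$ with $A'\subseteq A\cap O_s$. Since $s\subseteq A$, the set $A'$ is a witness for $\cK/s$. This contradicts $s\notin\cK^*$.
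\end{proof}

\section{Destroying countable tightness}\label{sec:forcing}

We begin with terminology for an arbitrary forcing $\bP$. A \emph{model} is a countable elementary submodel of $H(\theta)$, where $\theta$ is a sufficiently large regular cardinal. Let $N$ be a model containing $\bP$. A filter or decreasing sequence in $\bP\cap N$ is \emph{$N$-generic} if it meets every dense set that belongs to $N$. Any lower bound for it is an $N$-generic condition in the usual sense.

If each $p\in\bP\cap N$ lies in an $N$-generic filter with a lower bound, for all such $N$, then $\bP$ is \emph{totally proper}. In that case $\bP$ adds no $\omega$-sequences of ordinals, and countable subsets of the generic filter have lower bounds in it.

A \emph{tower} is a continuous increasing sequence of models $\langle N_\xi:\xi\leq\alpha\rangle$, with $\alpha<\omega_1$, such that $\langle N_\eta:\eta\leq\xi\rangle\in N_{\xi+1}$ for $\xi<\alpha$. A condition is generic for the tower if it is $N_\xi$-generic for all $\xi$. We call $\bP$ \emph{${<}\omega_1$-proper} if, for every tower with $\bP\in N_0$, each $p\in\bP\cap N_0$ has an extension generic for the tower.

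\begin{definition}
A condition in $\bQ=\bQ[X,\cF]$ is a pair $p=(s_p,\Phi_p)$, where $s_p\in\ctb X$ and $\Phi_p$ is a countable set of hereditary families, called \emph{promises}, such that
\[
\cK/s_p\text{ is thick for every }\cK\in\Phi_p.
\]
We put $q\leq p$ if $s_q\supseteq s_p$ and $\Phi_q\supseteq\Phi_p$. If also $s_q\setminus s_p\subseteq T$, we write $q\leq_Tp$.
\end{definition}

The set $X$ and the thick families can be read off from $\bQ$, and a model containing $\bQ$ contains some suitable pair that defines $\bQ$. So in working with such a model we may assume that it contains $\langle X,\cF\rangle$.

\begin{lemma}\label{basic}
Let $p\in\bQ$.
\begin{enumerate}
\item If $\cK$ is thick, there is a $p'\leq p$ such that $s_q\setminus s_p\in\cK$ for all $q\leq p'$. Hence $\{s_q\setminus s_p:q\in D,\ q\leq p\}$ is rich for every dense $D\subseteq\bQ$.
\item There is an $A\in\cF$ such that $(s_p\cup\{x\},\Phi_p)\in\bQ$ for all $x\in A$.
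\item Suppose $T_0\supseteq T_1\supseteq\cdots$ are countable subsets of $X$ and $p_{n+1}\leq_{T_n}p_n$ for all $n$. Suppose that for each $\cK\in\bigcup_m\Phi_{p_m}$ there is an $n$ such that $\cK/(s_{p_n}\cup T_n)$ is thick. Then $q=(\bigcup_ns_{p_n},\bigcup_n\Phi_{p_n})$ is a condition, and $q\leq_{T_n}p_n$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), add the promise $\cL=\{u\in\ctb X:u\setminus s_p\in\cK\}$ to $p$. This is allowed because $\cL/s_p\supseteq\cK$. For any further extension $q$, the thick family $\cL/s_q$ contains $\emptyset$, so $s_q\in\cL$.

For (2), intersect witnesses for the families $(\cK/s_p)^*$, $\cK\in\Phi_p$, which are thick by Lemma~\ref{idem}. For (3), note that $s_q\subseteq s_{p_n}\cup T_n$ for every $n$.
\end{proof}

To build generic sequences we need to know which sets $T$ leave enough room.

\begin{definition}
Let $N$ be a model containing $\bQ$. A set $T\subseteq X\cap N$ is \emph{$N$-positive} if it includes a member of $\cS\cap N$ for each rich $\cS\in N$. We also put $\Tr(N)=\bigcap(\cF\cap N)$, which is a member of $\cF$.
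\end{definition}

\begin{lemma}\label{pos}
Let $N$ be a model containing $\langle X,\cF\rangle$.
\begin{enumerate}
\item If $W$ is an open set meeting $\Tr(N)$ and $A\in\cF\cap N$, then $W\cap A\cap N$ is $N$-positive. In particular, $X\cap N$ is $N$-positive.
\item If $T$ is $N$-positive and $\cK\in N$ is thick, then some $N$-positive subset of $T$ belongs to $\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\cS\in N$ be rich, and apply Lemma~\ref{rich} to $\cS\cap\ctb A$ inside $N$. The resulting countable family is a subset of $N$, as is each of its members, and it is a $\pi$-network at each point of $\Tr(N)$.

For (2), let $A\in N$ be a witness for $\cK$. It is enough to find an $x\in A$ such that $T\cap A\cap W$ is $N$-positive for every neighborhood $W$ of $x$. Suppose there is none. For rich $\cS\in N$, let $O_\cS$ be the union of all open $W$ such that $T\cap A\cap W$ includes no member of $\cS\cap N$. These countably many open sets cover $A$, so finitely many do, say $O_{\cS_1},\dots,O_{\cS_k}$.

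Let $\cR\in N$ be the family of all $R\in\ctb A$ for which there are $x\in A$ and countable families $\cC_i\subseteq\cS_i\cap\ctb R$, $1\leq i\leq k$, each a $\pi$-network at $x$. We claim that $\cR$ is rich. Let $\cL$ be thick, with witness $A'\subseteq A$. By Lemma~\ref{rich}, there are $x\in A'$ and countable $\cC_i\subseteq\cS_i\cap\ctb{A'}$, each a $\pi$-network at $x$. Take a neighborhood $W$ of $x$ with $\ctb{W\cap A'}\subseteq\cL$, and discard from each $\cC_i$ the sets not included in $W$. The union of all the remaining sets lies in $\cR\cap\cL$, proving the claim.

So $T$ includes some $R\in\cR\cap N$. The corresponding $x$ and $\cC_i$ can be taken in $N$, and then $\cC_i\subseteq N$. But now $x\in A$ lies in no $O_{\cS_i}$, a contradiction.
\end{proof}

Let $\bA_N$ be the set of pairs $(p,T)$ such that $p\in\bQ\cap N$ and $T$ is $N$-positive. Order it by
\[
(q,T')\leq(p,T)\iff q\leq_Tp\text{ and }T'\subseteq T.
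\]
An isomorphism between models, or between a model and its transitive collapse, fixes each countable subset of $\omega_1$ in its domain. Hence $\bA_N$ depends only on the isomorphism type of $(N,\in,\bQ)$: an isomorphism $e$ acts on it by $(p,T)\mapsto(e(p),T)$.

\begin{lemma}\label{dense}
For each dense $D\subseteq\bQ$ in $N$ and each hereditary $\cK\in N$, the following sets are dense in $\bA_N$:
\begin{align*}
D^+&=\{(p,T):p\in D\},\\
\cK^+&=\{(p,T):\cK/s_p\text{ is not thick, or }\cK/(s_p\cup T)\text{ is thick}\}.
\end{align*}
If a decreasing sequence $\langle(p_n,T_n):n<\omega\rangle$ meets all these sets, then $\langle p_n:n<\omega\rangle$ is $N$-generic, and its coordinatewise union is a condition $q\leq_{T_0}p_0$.
\end{lemma}
\begin{proof}
Let $(p,T)\in\bA_N$. By Lemma~\ref{basic}(1), positivity, and elementarity, some $q\in D\cap N$ satisfies $q\leq_Tp$. Then $(q,T)\in D^+$. If $\cK/s_p$ is thick, Lemmas~\ref{idem} and~\ref{pos}(2) give an $N$-positive $T'\subseteq T$ in $(\cK/s_p)^*$. Then $(p,T')\in\cK^+$.

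Finally, a promise $\cK$ of some $p_m$ belongs to $N$, and $\cK/s_{p_n}$ is thick for every $n$. As the sequence meets $\cK^+$, Lemma~\ref{basic}(3) applies.
\end{proof}

There are only countably many sets to meet, so $\bQ$ is totally proper. We now pass from single models to towers.

\begin{lemma}\label{tower}
Let $\langle N_\xi:\xi\leq\alpha\rangle$ be a tower with $\langle X,\cF\rangle\in N_0$, and let $M$ be a model containing the tower. Let $p\in\bQ\cap N_0$, let $A\in\cF\cap N_0$, and let $W$ be an open set meeting $\Tr(M)$. Then some $q\in M$ with $q\leq_{W\cap A}p$ is generic for the tower.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. The set $W$ need not belong to $M$, so we first replace it by one that does. Apply Lemma~\ref{pi} to $\cF\cap N_\alpha$ inside $M$. This gives an open $O\in M$ meeting $\Tr(N_\alpha)$ and an $A'\in\cF\cap N_\alpha$ with $O\cap A'\subseteq W$. We may assume $A'\subseteq A$.

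Fix a non-limit $\gamma\leq\alpha$ with $A'\in N_\gamma$, taking $\gamma=\alpha$ if $\alpha$ is not a limit. There is a $p_0\in N_\gamma$ with $p_0\leq_{W\cap A}p$ that is $N_\xi$-generic for all $\xi<\gamma$. Indeed, if $\gamma=0$ take $p_0=p$, and otherwise use the induction hypothesis with $N_\gamma$ in place of $M$, noting that $\Tr(M)\subseteq\Tr(N_\gamma)$.

It now suffices to find $q\leq_{O\cap A'}p_0$ that is $N_\xi$-generic for $\gamma\leq\xi\leq\alpha$. All the parameters of this requirement are in $M$, so elementarity will supply such a $q$ in $M$. If $\gamma=\alpha$, apply Lemmas~\ref{pos}(1) and~\ref{dense}, starting from $(p_0,O\cap A'\cap N_\alpha)$.

Suppose that $\alpha$ is a limit. Fix $x\in O\cap\Tr(N_\alpha)$ and non-limit ordinals $\gamma=\gamma_0<\gamma_1<\cdots$ cofinal in $\alpha$. We construct conditions $p_n\in N_{\gamma_n}$, decreasing sets $A_n\subseteq A'$ in $\cF\cap N_{\gamma_n}$, and decreasing neighborhoods $O_n\subseteq O$ of $x$. At step $n$ we treat one family $\cK\in\Phi_{p_n}\cup\{\ctb X\}$, arranging that each promise is treated eventually. Choose $A_n\in N_{\gamma_n}$ to be a witness for $(\cK/s_{p_n})^*$. Since $x\in A_n$, we can choose $O_n$ with $\ctb{O_n\cap A_n}\subseteq(\cK/s_{p_n})^*$. Putting $T_n=O_n\cap A_n\cap N_\alpha$, we have that
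\[
\cK/(s_{p_n}\cup T_n)\text{ is thick}.
\]
Now $O_n$ meets $\Tr(N_{\gamma_{n+1}})$ at $x$. So the induction hypothesis gives $p_{n+1}\in N_{\gamma_{n+1}}$ that is generic for $\langle N_\xi:\gamma_n\leq\xi<\gamma_{n+1}\rangle$, with $p_{n+1}\leq_{O_n\cap A_n}p_n$. As $s_{p_{n+1}}\subseteq N_\alpha$, in fact $p_{n+1}\leq_{T_n}p_n$.

Let $q$ be given by Lemma~\ref{basic}(3). It is $N_\xi$-generic for $\gamma\leq\xi<\alpha$, and by continuity also for $\xi=\alpha$.
\end{proof}

We collect what has been achieved.

\begin{theorem}\label{kill}
For a suitable pair $\langle X,\cF\rangle$, the forcing $\bQ[X,\cF]$ is totally proper and ${<}\omega_1$-proper. If moreover $\langle X,Y,z\rangle$ is a bad triple and every neighborhood of $z$ includes a member of $\cF$, then $\bQ[X,\cF]$ forces $t(z,Y)>\aleph_0$.
\end{theorem}
\begin{proof}
The first sentence follows from Lemma~\ref{dense} and from Lemma~\ref{tower} with $W=A=X$.

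For the second, the family $\cK=\{u\in\ctb X:z\notin\cl_Y(u)\}$ is thick because $Y$ is Hausdorff. Let $G$ be generic. By Lemma~\ref{basic}(1), there are $p'\in G$ and a countable $s$ such that $s_q\setminus s\in\cK$ for all $q\leq p'$. Put
\[
H=\bigcup\{s_q:q\in G\}\setminus s.
\]
Each countable subset of $H$ is included in $s_q\setminus s$ for some $q\in G$ below $p'$, so it does not accumulate at $z$. On the other hand, each point of $s$ is omitted by a member of $\cF$. So for any basic neighborhood $U$ of $z$, some member of $\cF$ is included in $U\setminus s$. By Lemma~\ref{basic}(2) and density, $H$ meets $U$. Thus $z\in\cl_Y(H)$.
\end{proof}

\section{Avoiding new reals}

In this section the iterands carry their separative orderings, which affects none of the properties in question. Thus $t\Vdash p\in\dot G$ means $t\leq p$. We need the standard lemma behind the preservation of $\alpha$-properness (\cite[Chapter~V, \S3]{Sh}; see \cite[\S5]{Ab}).

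\begin{fact}\label{ext}
Let $\cM=\langle M_\xi:\xi\leq\rho\rangle$ be a tower such that $M_0$ contains $\rho$, a countable support iteration of ${<}\omega_1$-proper forcings, and two of its stages $i\leq j$. Suppose $t\in\bP_i$ is generic for $\cM$ and forces that $\dot r\in\bP_j\cap M_0$ and $\dot r\restr i\in\dot G_i$. Then some $t'\in\bP_j$ is generic for $\cM$, satisfies $t'\restr i=t$, and forces $\dot r\in\dot G_j$.
\end{fact}

The next definition is a version of the completeness condition in \cite{EMM}, which grew out of \cite{Sh,ER,EN}.

\begin{definition}
A $\bP$-name $\dot\bQ$ is \emph{complete over $\bP$} if the following holds. Let $N_0\in N_1\in N_2$ be models with $\bP,\dot\bQ\in N_0$, let $g\in N_1$ be an $N_0$-generic filter on $\bP$, and let $(p,\dot q)\in(\bP*\dot\bQ)\cap N_0$ with $p\in g$. Then $(p,\dot q)$ lies in an $N_0$-generic filter $h$ on $\bP*\dot\bQ$ such that every lower bound of $g$ that is $N_1$- and $N_2$-generic is the first coordinate of a lower bound of $h$.
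\end{definition}

\begin{lemma}\label{complete}
Suppose $\bP$ adds no $\omega$-sequences of ordinals and forces that $\dot\bQ$ is either countably closed or of the form $\bQ[X,\cF]$ for a suitable pair. Then $\dot\bQ$ is complete over $\bP$.
\end{lemma}
\begin{proof}
Take $N_0,N_1,N_2,g$ and $(p,\dot q)$ as in the definition. Call a generic $G\subseteq\bP$ \emph{good} if it contains a lower bound of $g$ that is $N_1$- and $N_2$-generic. We may assume that such a lower bound exists, since otherwise any $h$ will do.

For good $G$ we have $G\cap N_0=g$. So the transitive collapse $M$ of $N_0[G]$ is computed from $N_0$ and $g$; it belongs to $N_1$ and does not depend on $G$. The same is true of the images $\bar\bQ,\bar q\in M$ of $\dot\bQ^G,\dot q^G$. Let $e_G:M\to N_0[G]$ invert the collapse. It suffices to find, in $V$, an $M$-generic sequence $\bar q=q_0\geq q_1\geq\cdots$ in $\bar\bQ$ whose image under $e_G$ has a lower bound for every good $G$. The two-step product of $g$ with the filter generated by this sequence is then the required $h$.

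If $\bar\bQ$ is countably closed in $M$, any $M$-generic sequence works. Otherwise consider the countable poset $\bA=\bA_M\cap N_1$, which belongs to $N_2$. Choose a decreasing sequence $\langle(q_n,T_n):n<\omega\rangle$ in $\bA$, with $q_0=\bar q$, that meets every dense subset of $\bA$ lying in $N_2$.

Let $G$ be good, and use $e_G$ to identify $\bA_M$ with $\bA_{N_0[G]}$. Let $E$ be one of the dense sets of Lemma~\ref{dense} for $N_0[G]$. Then $E\in N_1[G]$, so each member of $\bA$ has an extension in $E\cap N_1[G]$. This extension lies in $V$, since its second coordinate is a countable set of ordinals. As $N_1[G]\cap V=N_1$, it follows that $E\cap\bA$ is dense in $\bA$.

The set $E\cap\bA$ belongs to $N_2[G]$. It also belongs to $V$, being a subset of a countable set in $V$. Hence it belongs to $N_2$, and our sequence meets it. Lemma~\ref{dense} finishes the proof.
\end{proof}

The following is Shelah's theorem \cite[Chapter~V, \S7]{Sh}, with the hypothesis in the form just defined. The proof follows the expositions in \cite{Ab,EMM}.

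\begin{theorem}\label{nnr}
Let $\langle\bP_i,\dot\bQ_i:i<\gamma\rangle$ be a countable support iteration in which each $\dot\bQ_i$ is forced to be ${<}\omega_1$-proper and is complete over $\bP_i$. Then $\bP_\gamma$ is totally proper.
\end{theorem}
\begin{proof}
Fix a model $N$ containing the iteration. Let $i\leq j\leq\gamma$ be in $N$, and let $g$ and $h$ be $N$-generic filters on $\bP_i$ and $\bP_j$. Say that $h$ \emph{lifts $g$ over} a tower if every lower bound of $g$ generic for the tower is the restriction to $i$ of a lower bound of $h$. We first observe:
\begin{itemize}
\item[$(*)$] Let $\langle M_\xi:\xi\leq\rho\rangle$ be a tower with $N,\rho\in M_0$, let $\beta<\rho$, and suppose $h\in M_{\beta+1}$ lifts $g$ over $\langle M_\xi:\xi\leq\beta\rangle$. Then each lower bound $t$ of $g$ generic for the whole tower is the restriction of a lower bound of $h$ generic for $\langle M_\xi:\beta<\xi\leq\rho\rangle$.
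\end{itemize}
Indeed, $t$ forces that $h$ has a lower bound $r$ with $r\restr i\in\dot G_i$. Being $M_{\beta+1}$-generic, it forces that there is such an $r$ in $M_{\beta+1}$. Apply Fact~\ref{ext} to a name for it.

\smallskip\noindent\emph{Claim.} For $i\leq j\leq\gamma$ in $N$ there is a $\rho=\rho(i,j)<\omega_1$ with the following property. Let $\cM=\langle M_\xi:\xi\leq\rho\rangle$ be a tower with $N,\rho\in M_0$, let $g\in M_0$ be an $N$-generic filter on $\bP_i$, and let $p\in\bP_j\cap N$ satisfy $p\restr i\in g$. Then some $N$-generic filter on $\bP_j$ contains $p$ and lifts $g$ over $\cM$.
\smallskip

The theorem is the case $i=0$, $j=\gamma$. Note that the filter in the claim can be found in any model containing $\cM$. We use induction on $j$, the case $j=i$ being trivial.

If $j=k+1>i$, let $\beta=\rho(i,k)$ and $\rho=\beta+2$. Take $g'\in M_{\beta+1}$ on $\bP_k$ that contains $p\restr k$ and lifts $g$ over $\langle M_\xi:\xi\leq\beta\rangle$. Apply completeness to $N\in M_{\beta+1}\in M_{\beta+2}$, $g'$ and $p$. By $(*)$, the resulting filter lifts $g$ over $\cM$.

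If $j>i$ is a limit, choose $i=j_0<j_1<\cdots$ in $N\cap j$ and cofinal in this set. Put $\beta_0=0$, $\beta_{n+1}=\beta_n+\rho(j_n,j_{n+1})+1$, and $\rho=\sup_n\beta_n$. List the dense subsets of $\bP_j$ in $N$ as $\langle D_n:n<\omega\rangle$. Starting with $p_0=p$ and $g_0=g$, we choose $p_n\in\bP_j\cap N$ and $N$-generic filters $g_n\in M_{\beta_n}$ on $\bP_{j_n}$ with $p_n\restr j_n\in g_n$. By genericity of $g_n$, there is a $p_{n+1}\leq p_n$ in $D_n\cap N$ with $p_{n+1}\restr j_n\in g_n$. By induction, there is a $g_{n+1}\in M_{\beta_{n+1}}$ that contains $p_{n+1}\restr j_{n+1}$ and lifts $g_n$ over $\langle M_\xi:\beta_n\leq\xi<\beta_{n+1}\rangle$.

Let $h$ be the $N$-generic filter generated by the $p_n$, and let $t_0$ be a lower bound of $g$ generic for $\cM$. Repeated use of $(*)$ gives lower bounds $t_n$ of $g_n$, generic for $\langle M_\xi:\beta_n\leq\xi\leq\rho\rangle$, with $t_{n+1}\restr j_n=t_n$. For $n\geq m$ we have $t_n\leq p_m\restr j_n$, and the support of $p_m$ is included in $N\cap j$. So $\bigcup_nt_n$, extended trivially to $j$, is a lower bound of $h$.
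\end{proof}

\section{Building the model}

It remains to secure the $\aleph_2$-chain condition. A forcing $\bP$ has the \emph{$\aleph_2$-p.i.c.}\ if the following holds. Let $N,N'$ be models containing $\bP$, and let $i<j<\omega_2$ satisfy $i\in N$, $j\in N'$, $N\cap\omega_2\subseteq j$ and $N\cap i=N'\cap j$. Let $e:N\to N'$ be an isomorphism that fixes $N\cap N'$ pointwise and sends $i$ to $j$. Then each $p\in\bP\cap N$ has an $N$-generic extension forcing that $r\in\dot G\leftrightarrow e(r)\in\dot G$ for all $r\in\bP\cap N$.

\begin{fact}[{\cite[Chapter~VIII, Lemmas~2.4 and~2.5]{Sh}}]\label{pic}
Assume \CH{}. Proper forcings of size at most $\aleph_1$ have the $\aleph_2$-p.i.c. A countable support iteration of length at most $\omega_2$ of forcings with the $\aleph_2$-p.i.c.\ has the $\aleph_2$-chain condition.
\end{fact}

As is usual for forcings with promises (compare \cite{ENS}), we verify the condition by running the proof of properness for two models at once.

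\begin{lemma}\label{haspic}
For a suitable pair, $\bQ[X,\cF]$ has the $\aleph_2$-p.i.c.
\end{lemma}
\begin{proof}
Use $e$ to identify $\bA_N$ with $\bA_{N'}$. Choose a decreasing sequence $\langle(p_n,T_n):n<\omega\rangle$, with $p_0=p$, that meets the dense sets of Lemma~\ref{dense} for both models. The unions of $\langle p_n:n<\omega\rangle$ and $\langle e(p_n):n<\omega\rangle$ are conditions $(s,\Phi)$ and $(s,\Phi')$ with the same first coordinate. The condition $(s,\Phi\cup\Phi')$ forces that $\dot G\cap N$ is generated by the $p_n$ and that $\dot G\cap N'$ is generated by the $e(p_n)$.
\end{proof}

\begin{theorem}[Dow and Eisworth]\label{main}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. There is a countable support iteration of length $\omega_2$ whose limit is totally proper, has the $\aleph_2$-chain condition, and forces $\CH+\circledast$.
\end{theorem}
\begin{proof}
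At each even stage $\beta<\omega_2$ we consider a $\bP_\beta$-name for a subset of $\omega_1$. If it codes a bad triple $\langle X,Y,z\rangle$ in $V[G_\beta]$, then $\bQ_\beta$ is the forcing $\bR$ for this triple, adding a filter $\cF$. If the triple is still bad in $V[G_{\beta+1}]$, then $\langle X,\cF\rangle$ is suitable there by Theorem~\ref{filter}, and $\bQ_{\beta+1}$ is $\bQ[X,\cF]$. All other iterands are trivial.

The iterands are ${<}\omega_1$-proper, by Theorem~\ref{kill} or by countable closure. Lemma~\ref{complete} and Theorem~\ref{nnr} show, by induction on $\alpha\leq\omega_2$, that $\bP_\alpha$ is totally proper. In particular \CH{} holds at every stage. By Fact~\ref{pic} and Lemma~\ref{haspic}, each $\bP_\alpha$ has the $\aleph_2$-chain condition.

Under \CH{}, each iterand has size at most $2^{\aleph_1}$. Counting nice names, we see by induction that $\bP_\alpha$ has a dense subset of size at most $\aleph_2$ and forces $2^{\aleph_1}=\aleph_2$. Also, every subset of $\omega_1$ in the final extension appears at an earlier stage. The usual bookkeeping therefore ensures that each such set is considered at some even stage.

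Let $G\subseteq\bP_{\omega_2}$ be generic. Suppose that $\langle X,Y,z\rangle$ is bad in $V[G]$, and that its code was considered at stage $\beta$. By Lemma~\ref{down}, the triple is bad in each of $V[G_\beta]$, $V[G_{\beta+1}]$ and $V[G_{\beta+2}]$. But then $\bQ_{\beta+1}$ is $\bQ[X,\cF]$, and Theorem~\ref{kill} gives $t(z,Y)>\aleph_0$ in $V[G_{\beta+2}]$, a contradiction. So $V[G]$ has no bad triples, and $\circledast$ holds there by Proposition~\ref{reduce}.
\end{proof}

\section{Questions}

Like the original proof, ours uses \CH{} in the final model, through Proposition~\ref{reduce}. It therefore does not address the following question from \cite{DE}.

\begin{question}
Can $\circledast$ hold when \CH{} fails?
\end{question}

Our forcing resembles the one used by Abraham and Todor\v{c}evi\'c~\cite{AT} for the $P$-ideal dichotomy, which suggests asking whether a separate iteration is needed at all.

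\begin{question}
Does $\circledast$ follow from \CH{} together with the $P$-ideal dichotomy?
\end{question}

\end{document}
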